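\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\sun}{{\rm SUN}}
\newcommand{\can}{{\rm CAN}}
\newcommand{\cak}{{\rm CAK}}
\newcommand{\cff}{{\rm CFF}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}

\begin{document}

\title{Suitable sets of permutations, covering arrays,\\ and cover-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We call $N$ permutations of $v$ symbols \emph{$t$-suitable} when every member of every set of $t$ symbols is the first of that set in at least one of the permutations. The problem of finding the largest possible $v$, written $\sun(t,N)$, goes back to Dushnik and Spencer. Large examples come from two kinds of set system: binary covering arrays when $t$ is small, and cover-free families when $t$ is large. We prove a converse to each construction. If $K$ is the largest number of columns in a binary covering array of strength $t-1$ with $N$ rows, then $K \le \log_2 \sun(t,N) < N^2K$. It follows that Spencer's 1971 construction is asymptotically optimal for every fixed $t$, which was previously known only for $t=3$. For $t \ge (1+\eps)\log_2 N$, we show that a $t$-suitable set yields an $r$-cover-free family on $N$ points with $\Omega(v/\log\log t)$ members, where $r = \Omega_\eps(t/\log\log t)$. The two main gaps in the known bounds for suitable sets are thereby reduced to two classical problems about set systems.
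\end{abstract}


\section{Introduction}
\label{sec:intro}

An \emph{$(N,v,t)$-suitable array}, where $t \le v$, has $N$ rows, each a permutation of the same $v$ symbols, and has the following property: given a symbol $\si$ and $t-1$ other symbols, some row places $\si$ ahead of all the others. For example,
$$
\begin{bmatrix}
1&4&2&3 \\
2&4&3&1 \\
3&4&1&2
\end{bmatrix}
$$
is $(3,4,3)$-suitable. We assume throughout that $3 \le t \le N$. We write $[N]$ for $\set{1,2,\dots,N}$, and $\log$ for the logarithm to base~$2$. The basic extremal question has two equivalent forms.

\begin{enumerate}
\item[(P1)]
Find $N(v,t)$, the least number of rows in a suitable array with parameters $v$ and~$t$.

\item[(P2)]
Find $\sun(t,N)$, the greatest number of symbols in a suitable array with parameters $N$ and~$t$.
\end{enumerate}

The number $N(v,t)$ is also the order dimension of the $1$-subsets and $(t-1)$-subsets of a $v$-set under inclusion, and much of its study has taken place in that setting \cite{kierstead-survey}, \cite{souza-versteegen}.

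Dushnik \cite{dushnik} posed (P1) in 1950 and solved it for $t$ at least about $2\sqrt{v}$. In terms of (P2), this covers values of $N$ up to about~$t^2/4$. The behavior at and just beyond that point was studied by Colbourn \cite{colbourn}, Chan and Jedwab \cite{chan-jedwab}, and Zhang~\cite{zhang}.

In 1971, Spencer \cite{spencer} showed that $N(v,t)$ has order $\log\log v$ when $t$ is fixed, and that $N(v,3) \sim \log\log v$. Ho\c{s}ten and Morris \cite{hosten-morris} later found $N(v,3)$ exactly. For fixed $t \ge 4$ and large $v$, Spencer's upper bound and a lower bound of Kierstead \cite{kierstead} give
\begin{equation}
2^{t-3}\log\log v \le N(v,t) \le (t-1)2^{t-1}\log\log v.
\label{gap1}
\end{equation}

When $t$ is well above $\log\log v$ and at most $\sqrt v$, results of Kierstead \cite{kierstead} and of F\"uredi and Kahn \cite{furedi-kahn} give
\begin{equation}
N(v,t) = \Omega\left(\frac{t^2\log v}{\log t}\right)
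\quad\mbox{and}\quad
N(v,t) = O(t^2\log v).
\label{gap2}
\end{equation}
Kierstead also proved the upper bound $O((t\log v/\log t)^2)$, which is better when $\log t$ exceeds~$\sqrt{\log v}$.

All of these upper bounds can be obtained from set systems. A \emph{binary covering array of strength~$k$} is a $0$--$1$ matrix in which every set of $j \le k$ columns displays all $2^j$ possible rows. Let $\cak(k,N)$ be the largest number of columns in such an array with $N$ rows, and let $\can(k,m)$ be the least number of rows in such an array with $m$ columns. A family of sets is \emph{$r$-cover-free} if no member lies in the union of at most $r$ other members \cite{kautz-singleton}, \cite{eff}. Let $\cff(r,N)$ be the largest size of an $r$-cover-free family of subsets of~$[N]$. The following constructions are known.

\begin{theorem}
\label{thm:known}
\mbox{}
\begin{enumerate}
\item[(i)] {\rm (Hajnal and Spencer \cite{spencer}; see also \cite{colbourn})}
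$\sun(t,N) \ge 2^{\cak(t-1,N)}$.

\item[(ii)] {\rm (see \cite[Proposition~4.1]{souza-versteegen})}
$\sun(t,N) \ge \cff(t-1,N)$.
\end{enumerate}
\end{theorem}

The permutations behind Theorem~\ref{thm:known} are very special. In (i) every row is a lexicographic order, and in (ii) all that matters about a row is a division of the symbols into two blocks. One might therefore hope to narrow the gaps in \eqref{gap1} and \eqref{gap2} by making fuller use of the freedom to order the symbols. We show that this freedom gains almost nothing. Our first theorem is a converse to Theorem~\ref{thm:known}~(i).

\begin{theorem}
\label{thm:small}
For all $t$ and $N$ satisfying $3 \le t \le N$,
$$
\cak(t-1,N) \le \log \sun(t,N) < N^2\,\cak(t-1,N).
$$
\end{theorem}

For fixed $t$ the quantity $\cak(t-1,N)$ is exponential in $N$, so the factor $N^2$ has no effect on its growth rate. This identifies the leading term in both (P1) and~(P2).

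\begin{corollary}
\label{cor:small}
\mbox{}
\begin{enumerate}
\item[(i)]
As $N \to \infty$, uniformly for $3 \le t \le \log N - 3\log\log N$,
$$
\log\log\sun(t,N) \sim \log\cak(t-1,N).
$$

\item[(ii)]
For each fixed $t \ge 3$,
$$
\limsup_{v\to\infty}\frac{N(v,t)}{\log\log v} = \limsup_{m\to\infty}\frac{\can(t-1,m)}{\log m},
$$
and the same identity holds with $\liminf$ on both sides.

\item[(iii)]
For each fixed $t \ge 4$ and all sufficiently large $v$, we have $N(v,t) \ge 3.21\cdot 2^{t-4}\log\log v$.
\end{enumerate}
\end{corollary}

To our knowledge, part (ii) was not known for any $t \ge 4$. The constant on its right side has been known to lie between multiples of $2^t$ and of $t2^t$ since the 1973 work of Kleitman and Spencer \cite{kleitman-spencer}; see \cite{lawrence} for a survey. Part (ii) says that closing the gap in \eqref{gap1} is exactly the same problem as closing theirs. It also transfers every asymptotic lower bound for covering arrays to suitable arrays without loss. Part (iii), which improves the lower bound in \eqref{gap1}, is one instance.

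A covering array of strength $t-1$ with at least $t-1$ columns needs at least $2^{t-1}$ rows. Theorem~\ref{thm:known}~(i) therefore ceases to be useful once $t$ passes $\log N$. Our second theorem applies beyond this point, and is a converse to Theorem~\ref{thm:known}~(ii).

\begin{theorem}
\label{thm:large}
Let $s = \floor{(t-1-\log N)/3}$, and suppose that $s \ge 17$. Put $\ell = \ceil{\log\log s}$ and $r = \floor{s/(3\ell)}$. Then
$$
\cff(t-1,N) \le \sun(t,N) \le (\ell+2)\,\cff(r,N).
$$
\end{theorem}

If $t \ge (1+\eps)\log N$ for a fixed $\eps>0$, then $r$ has order $t/\log\log t$. To judge the size of this loss, recall that for $N \ge r^2$ the value of $\log\cff(r,N)$ is at least of order $N/r^2$, by a random construction, and at most of order $(N\log r)/r^2$ \cite{dyachkov-rykov}, \cite{ruszinko}, \cite{furedi}. The logarithmic factor between these bounds has resisted removal since 1982. The next result shows that any substantial improvement on random permutations in \eqref{gap2} would give a similar improvement on random cover-free families.

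\begin{corollary}
\label{cor:large}
Consider a sequence of pairs $(t,N)$ for which $t \ge 2\log N$ and $N/t^2 \to \infty$, and write $\log\sun(t,N) = gN/t^2$.
\begin{enumerate}
\item[(i)]
There is $r$ of order $t/\log\log t$ for which $\log\cff(r,N) = \Omega\big(g(\log\log t)^{-2}N/r^2\big)$.

\item[(ii)]
If $g = \Omega(\log t)$, there is $r$ of order $t$ for which $\log\cff(r,N) = \Omega\big((N\log r)/r^2\big)$.
\end{enumerate}
\end{corollary}

We do not solve the extremal problems for covering arrays or cover-free families, so the gaps in \eqref{gap1} and \eqref{gap2} remain. Our results show that the first gap is entirely a question about set systems, and that the second is such a question up to factors of~$\log\log t$.

Section~\ref{sec:constructions} reviews the constructions of Theorem~\ref{thm:known}, and Section~\ref{sec:prelim} sets up notation and standard estimates. Theorem~\ref{thm:small} and Corollary~\ref{cor:small} are proved in Section~\ref{sec:small}, and Theorem~\ref{thm:large} and Corollary~\ref{cor:large} in Section~\ref{sec:large}.


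\section{Suitable arrays from set systems}
\label{sec:constructions}

We include a proof of Theorem~\ref{thm:known}, since it shows what must be recovered in the converse direction. Note that $\sun(t,N) \ge N \ge t$, because an array in which each of $N$ symbols starts a row is suitable. We may therefore assume that each construction below has at least $t$ symbols.

\begin{proof}[Proof of Theorem~\ref{thm:known}]
\mbox{}
\begin{enumerate}
\item[(i)]
Let $M$ be an $N \times m$ binary covering array of strength $t-1$, and take the symbols to be the vectors $x \in \set{0,1}^m$. In row $i$, list them in lexicographic order of $x+M_i$, where $M_i$ is row $i$ of $M$ and addition is modulo~$2$. If $x$ and $y$ first differ in coordinate $j$, then $x$ precedes $y$ in row $i$ exactly when $M_{ij}=x_j$. For $x$ to precede $t-1$ given symbols, it is therefore enough that $M_i$ agree with $x$ in a certain set of at most $t-1$ coordinates. Some row of $M$ does so.

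\item[(ii)]
Take the symbols to be the members of a $(t-1)$-cover-free family of subsets of~$[N]$. In row $i$, list the members containing $i$ before those not containing~$i$. Given a member $F$ and $t-1$ others, some element $i$ of $F$ lies in none of the others, and $F$ precedes them all in row~$i$. \qedhere
\end{enumerate}
\end{proof}

For example, if we read vectors as binary integers then the construction in (i) turns a covering array of strength $2$ into a $(4,8,3)$-suitable array:
$$
\begin{bmatrix}
0&0&0\\
0&1&1\\
1&0&1\\
1&1&0
\end{bmatrix}
\longrightarrow
\begin{bmatrix}
0&1&2&3&4&5&6&7\\
3&2&1&0&7&6&5&4\\
5&4&7&6&1&0&3&2\\
6&7&4&5&2&3&0&1
\end{bmatrix}.
$$
The three columns on the left can be read off from the array on the right: they mark the rows in which $0$ is preceded by $4$, by $2$, and by $1$, respectively. In an arbitrary suitable array, each ordered pair of symbols determines a $0$--$1$ column in the same way. We shall prove Theorem~\ref{thm:small} by showing that some large set of these columns forms a covering array.


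\section{Preliminary results}
\label{sec:prelim}

Fix an $(N,v,t)$-suitable array, with rows labeled by~$[N]$. For a symbol $\si$ and a set $S$ of other symbols, let $R(\si,S)$ be the set of rows in which $\si$ precedes every element of~$S$. We shorten $R(\si,\set{\tau})$ to $R(\si,\tau)$. Then
\begin{equation}
R(\tau,\si) = [N]\setminus R(\si,\tau)
\label{complement}
\end{equation}
for distinct symbols $\si$ and~$\tau$. Since a smaller set $S$ can be extended to one of size $t-1$, suitability gives
\begin{equation}
R(\si,S) = \bigcap_{\tau\in S}R(\si,\tau) \ne \emptyset \quad\mbox{whenever } |S| \le t-1.
\label{nonempty}
\end{equation}
These are the basic properties of the array on which both proofs rest.

We also need the usual probabilistic lower bounds for the two kinds of set system.

\begin{lemma}
\label{random}
Let $k \ge 2$ and $r \ge 1$.
\begin{enumerate}
\item[(i)]
$\cak(k,N) \ge \floor{\frac12\exp\big(N/(k2^k)\big)}$.

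\item[(ii)]
$\cff(r,N) \ge N$ and $\cff(r,N) \ge \floor{\exp\big(N/(e(r+1)^2)\big)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part, let $m$ be the value of the floor expression.
\begin{enumerate}
\item[(i)]
Choose an $N \times m$ binary matrix uniformly at random. There are at most $(2m)^k$ ways to prescribe the entries of a row in between $1$ and $k$ columns. Each prescription is missed by all $N$ rows with probability less than $\exp(-N/2^k) \le (2m)^{-k}$, so with positive probability none is missed.

\item[(ii)]
The singletons give the first bound. For the second, choose $m$ subsets of $[N]$ by placing each point in each subset independently with probability $1/(r+1)$. Fix one subset and between $1$ and $r$ others, which can be done in at most $m^{r+1}$ ways. A given point lies in the first subset and in none of the others with probability greater than $1/(e(r+1))$. The probability that no point does so is less than $\exp(-N/(e(r+1))) \le m^{-(r+1)}$, so with positive probability the subsets are distinct and $r$-cover-free. \qedhere
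\end{enumerate}
\end{proof}


\section{Proof of Theorem~\ref{thm:small}}
\label{sec:small}

Fix an $(N,v,t)$-suitable array. For each symbol $\si$, let
$$
\cF_\si = \set{R(\si,\tau) : \tau \ne \si}.
$$
By \eqref{nonempty}, any $t-1$ or fewer members of $\cF_\si$ have a common row. In particular, since $t \ge 3$, no family $\cF_\si$ contains both a set and its complement.

Let $\cD$ consist of the $2^{N-1}$ subsets of $[N]$ that contain~$1$. For $D \in \cD$, write $D^1 = D$ and $D^0 = [N]\setminus D$. We say that a set $X$ of symbols \emph{shatters} a subfamily $\cE$ of $\cD$ if, for every function $f:\cE\to\set{0,1}$, there is a symbol $\si \in X$ such that
$$
D^{f(D)} \in \cF_\si \quad\mbox{for all } D \in \cE.
$$
Each symbol defines a partial function from $\cD$ to $\set{0,1}$, and this is the usual notion of shattering for a class of partial functions~\cite{ahhm}. The point of the definition is that a shattered family is a covering array.

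\begin{lemma}
\label{shattered-covering}
If some set of symbols shatters $\cE$, then $|\cE| \le \cak(t-1,N)$.
\end{lemma}

\begin{proof}
Form the $N \times |\cE|$ matrix whose columns are the indicator vectors of the members of~$\cE$. Choose distinct $D_1,\dots,D_j \in \cE$, where $j \le t-1$, and choose $b_1,\dots,b_j \in \set{0,1}$. By shattering, the sets $D_1^{b_1},\dots,D_j^{b_j}$ all belong to a single family $\cF_\si$, and so have a common row. That row of the matrix has entries $b_1,\dots,b_j$ in the chosen columns. The matrix is therefore a binary covering array of strength~$t-1$.
\end{proof}

We find a large shattered family by counting all the shattered families. The next lemma adapts to our setting the pairing argument that Alon, Ben-David, Cesa-Bianchi and Haussler \cite{abch} introduced in learning theory. Its last step is the one in Pajor's proof \cite{pajor} of the Sauer--Shelah lemma.

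\begin{lemma}
\label{many-shattered}
Let $h \ge 0$ be an integer. A set $X$ of at least $2^{Nh}$ symbols shatters at least $2^h$ subfamilies of~$\cD$.
\end{lemma}

\begin{proof}
We use induction on~$h$. A nonempty set of symbols shatters the empty family, which settles the case $h=0$.

Let $h \ge 1$. Choose $2^{Nh-1}$ disjoint pairs of symbols of $X$, and write each pair as $(\si,\tau)$ with $\si$ preceding $\tau$ in row~$1$. Then $R(\si,\tau) \in \cD$ for each pair. By the pigeonhole principle, there is a set $D \in \cD$ such that $R(\si,\tau)=D$ for at least $2^{Nh-1}/2^{N-1} = 2^{N(h-1)}$ of the pairs. Let $X_1$ be the set of first members of these pairs, and $X_0$ the set of second members. Using \eqref{complement}, we have
\begin{equation}
D^b \in \cF_\si \quad\mbox{and}\quad D^{1-b} \notin \cF_\si \qquad\mbox{for all } b \in \set{0,1} \mbox{ and } \si \in X_b.
\label{split}
\end{equation}

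Let $\Sigma_b$ be the collection of families shattered by~$X_b$. The inductive hypothesis gives $|\Sigma_b| \ge 2^{h-1}$, and by \eqref{split} no family in $\Sigma_b$ has $D$ as a member. Every family in $\Sigma_0\cup\Sigma_1$ is shattered by~$X$.

If $\cE \in \Sigma_0\cap\Sigma_1$, then $X$ also shatters $\cE\cup\set{D}$. Indeed, given $f:\cE\cup\set{D}\to\set{0,1}$, choose a symbol of $X_{f(D)}$ that realizes the restriction of $f$ to~$\cE$. By \eqref{split}, this symbol realizes~$f$. The families $\cE\cup\set{D}$ are distinct from one another and do not belong to $\Sigma_0\cup\Sigma_1$. The number of families shattered by $X$ is therefore at least
$$
|\Sigma_0\cup\Sigma_1| + |\Sigma_0\cap\Sigma_1| = |\Sigma_0|+|\Sigma_1| \ge 2^h,
$$
which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The lower bound is Theorem~\ref{thm:known}~(i). For the upper bound, let $K = \cak(t-1,N) \ge 1$ and suppose that there is an $(N,v,t)$-suitable array with $v \ge 2^{N^2K}$. By Lemma~\ref{many-shattered} with $h=NK$, its symbols shatter at least $2^{NK}$ subfamilies of~$\cD$. By Lemma~\ref{shattered-covering}, each of these has at most $K$ members. But the number of subfamilies of $\cD$ with at most $K$ members is at most
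$$
(|\cD|+1)^K = (2^{N-1}+1)^K < 2^{NK},
$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
\mbox{}
\begin{enumerate}
\item[(i)]
Theorem~\ref{thm:small} gives
$$
0 \le \log\log\sun(t,N) - \log\cak(t-1,N) < 2\log N.
$$
In the stated range we have $N/(t2^t) \ge (\log N)^2$, and so $\log\cak(t-1,N) = \Omega((\log N)^2)$ by Lemma~\ref{random}~(i).

\item[(ii)]
Let $v$ be large, and put $m_1 = \ceil{\log v/(\log\log v)^3}$ and $m_2 = \ceil{\log v}$. Deleting symbols preserves suitability, so Theorem~\ref{thm:known}~(i) gives $N(v,t) \le \can(t-1,m_2)$. Hence $N(v,t) = O(\log\log v)$ by Lemma~\ref{random}~(i). Theorem~\ref{thm:small} with $N=N(v,t)$ gives $\cak(t-1,N) > (\log v)/N^2$, and so $\cak(t-1,N) \ge m_1$. Therefore
$$
\can(t-1,m_1) \le N(v,t) \le \can(t-1,m_2).
$$
As $v\to\infty$, each of $m_1$ and $m_2$ takes every sufficiently large integer value, and $\log m_1 \sim \log m_2 \sim \log\log v$. Both identities follow.

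\item[(iii)]
In a covering array of strength $k$, keep only the rows in which the first column takes its less frequent value, and delete that column. The result has strength $k-1$, so $\can(k,m) \ge 2\,\can(k-1,m-1)$. It is known that $\liminf_{m\to\infty}\can(3,m)/\log m \ge 3.2125$ (see \cite{kleitman-spencer} and \cite{sloane}). Apply the recursion $t-4$ times and then use~(ii). \qedhere
\end{enumerate}
\end{proof}


\section{Proof of Theorem~\ref{thm:large}}
\label{sec:large}

Fix an $(N,v,t)$-suitable array, and a positive integer $s$ satisfying
\begin{equation}
3s+\log N \le t-1.
\label{budget}
\end{equation}
We shall attach a set of rows $R(\si,S)$ to almost every symbol $\si$, building $S$ one element at a time. We stop when the set of rows is very small, or when no further symbol would remove much of it. The symbols of the first kind can be counted directly, and those of the second kind give cover-free families.

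The first lemma provides a starting set. It rests on Dushnik's observation \cite{dushnik} that each row has just one first element in a given set of symbols.

\begin{lemma}
\label{start}
For all but at most $s$ symbols $\si$, there is a set $S$ of $s$ other symbols such that $|R(\si,S)| \le N/s$.
\end{lemma}

\begin{proof}
Suppose that $Y$ is a set of $s+1$ exceptional symbols. The sets $R(\si,Y\setminus\set{\si})$ for $\si\in Y$ partition $[N]$, so one of them has size at most $N/(s+1)$. The corresponding symbol is not exceptional, which is a contradiction.
\end{proof}

The second lemma counts the symbols of the first kind, by giving each a small set of rows that identifies it. This method is familiar from the bounds for cover-free families in \cite{dyachkov-rykov}, \cite{ruszinko}, \cite{furedi}, and the lemma is closely related to Kierstead's lower bound in~\eqref{gap2}.

\begin{lemma}
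\label{few-small}
Let $\lambda$ be a positive integer. Let $X$ be the set of symbols $\si$ for which there is a set $S$ of at most $2s$ other symbols satisfying $|R(\si,S)| \le \lambda s$. Then
$$
|X| \le \sum_{j=1}^{2\lambda-1}\binom{N}{j}.
$$
\end{lemma}

\begin{proof}
Let $\si\in X$, take $S$ as in the statement, and write $R = R(\si,S)$. Repeat the following step for as long as possible: if $R$ is nonempty and some symbol $\tau$ precedes $\si$ in at least $\min(\lambda,|R|/2)$ rows of $R$, then add $\tau$ to~$S$. The effect is to delete from $R$ the rows in which $\tau$ precedes~$\si$.

A step that begins with $|R| \ge 2\lambda$ deletes at least $\lambda$ rows, so there are at most $s-1$ such steps. Every other step deletes at least half of $R$, so there are at most $1+\log N$ of those. The final set $S$ therefore has size at most $3s+\log N$. By \eqref{budget} and \eqref{nonempty}, the final set $R$ is nonempty. Since the process has stopped, every other symbol precedes $\si$ in fewer than $\min(\lambda,|R|/2)$ rows of~$R$.

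Choose a subset $T_\si$ of $R$ of size $\min(2\lambda-1,|R|)$. Every other symbol precedes $\si$ in fewer than half of the rows of~$T_\si$. This is immediate if $T_\si=R$, and otherwise holds because $\lambda-1 < (2\lambda-1)/2$.

If $T_\si = T_\tau$ for distinct $\si,\tau\in X$, then each of $\si$ and $\tau$ precedes the other in fewer than half of the rows of this set, contrary to~\eqref{complement}. So the sets $T_\si$ are distinct nonempty subsets of $[N]$, each of size at most $2\lambda-1$.
\end{proof}

We now extract the cover-free families. We leave the parameter $\ell$ free, since Theorem~\ref{thm:large} and Corollary~\ref{cor:large}~(ii) need different values.

\begin{proposition}
\label{extract}
Let $\ell$ be a positive integer satisfying $\max(3\ell,2^\ell) \le s$. Put $r = \floor{s/(3\ell)}$ and $\mu = N/(2^\ell s^2)$. Then
$$
v \le s + \max(N,s^{9\mu}) + \ell\,\cff(r,N).
$$
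\end{proposition}

\begin{proof}
Set aside the at most $s$ exceptional symbols of Lemma~\ref{start}. For each remaining symbol $\si$, begin with the set $S$ given by that lemma and write $R=R(\si,S)$. If some symbol $\tau$ precedes $\si$ in at least $(\ell/s)|R|$ rows of $R$, add $\tau$ to $S$ and update~$R$. Repeat until there is no such $\tau$ or until $s$ symbols have been added, and call the final set of rows~$R_\si$. Throughout the process we have $|S| \le 2s$, and so $0 < |R| \le N/s$. We divide the symbols into two cases.

\begin{description}
\item[Case 1] $|R_\si| \le 2^{-\ell}N/s$.

Here $|R_\si| \le \mu s$, so Lemma~\ref{few-small} applies with $\lambda = \ceil{\mu}$. If $\mu \le 1$, it shows that there are at most $N$ such symbols. If $\mu>1$, then $2\lambda-1 \le 3\mu \le N$. The standard estimate $\sum_{j \le x}\binom{N}{j} \le (eN/x)^x$, valid for real $x$ with $0<x\le N$, then bounds the number of such symbols by
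$$
\left(\frac{eN}{3\mu}\right)^{3\mu} \le (2^\ell s^2)^{3\mu} \le s^{9\mu}.
$$

\item[Case 2] $|R_\si| > 2^{-\ell}N/s$.

Each addition multiplies $|R|$ by at most $1-\ell/s$, and $(1-\ell/s)^s \le 2^{-\ell}$. So fewer than $s$ symbols were added, and therefore
\begin{equation}
\mbox{every other symbol precedes $\si$ in fewer than $(\ell/s)|R_\si|$ rows of $R_\si$.}
\label{stopped}
\end{equation}
Partition these symbols into classes $X_1,\dots,X_\ell$, placing $\si$ in $X_j$ when
$$
2^{-j}N/s < |R_\si| \le 2^{1-j}N/s.
$$
Let $\si$ and $\tau$ be distinct symbols in the same class, so that $|R_\tau| < 2|R_\si|$. In each row of $R_\si\cap R_\tau$, one of the two symbols precedes the other. Applying \eqref{stopped} to both $\si$ and $\tau$ gives
$$
|R_\si\cap R_\tau| < \frac{\ell}{s}|R_\si| + \frac{\ell}{s}|R_\tau| < \frac{3\ell}{s}|R_\si| \le \frac{|R_\si|}{r}.
$$
Hence $R_\si$ is not covered by the sets attached to $r$ or fewer other symbols of its class. The sets $R_\si$ for $\si\in X_j$ are therefore distinct and form an $r$-cover-free family, so that $|X_j| \le \cff(r,N)$.
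\end{description}

Adding the bounds for the exceptional symbols and the two cases gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The lower bound is Theorem~\ref{thm:known}~(ii). For the upper bound, take an array with $v=\sun(t,N)$. The stated value of $s$ satisfies~\eqref{budget}. Since $s \ge 17$, the value $\ell = \ceil{\log\log s}$ satisfies
$$
\ell \ge 3, \qquad 3\ell \le s, \qquad \log s \le 2^\ell \le s.
$$
We may therefore apply Proposition~\ref{extract}, and we have $s^{9\mu} \le 2^{9N/s^2}$. Also $r+1 \le 2r \le 2s/9$, and $81/(4e) > 9\ln 2$, so that
$$
s^{9\mu} \le \exp\left(\frac{81N}{4es^2}\right) \le \exp\left(\frac{N}{e(r+1)^2}\right).
$$
By Lemma~\ref{random}~(ii), the integer part of $\max(N,s^{9\mu})$ is at most $\cff(r,N)$, and $s \le N \le \cff(r,N)$. Since $v$ is an integer, Proposition~\ref{extract} gives $v \le (\ell+2)\,\cff(r,N)$.
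\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
The hypotheses force $t\to\infty$. Write $v=\sun(t,N) \ge t$ and $s = \floor{(t-1-\log N)/3}$, so that eventually $t/7 \le s \le t/3$.
\begin{enumerate}
\item[(i)]
Take $r$ as in Theorem~\ref{thm:large}. Then $r$ has order $t/\log\log t$, and $\log\cff(r,N) \ge (1-o(1))\log v$.

\item[(ii)]
For any fixed $\ell$, the quantity $s^{9\mu}$ in Proposition~\ref{extract} has logarithm at most $441\cdot 2^{-\ell}(N\log t)/t^2$. Since $g=\Omega(\log t)$, we can fix $\ell$ so that eventually $s^{9\mu} \le \sqrt v$. As $s \le N \le \cff(r,N)$, the proposition gives
$$
v-\sqrt v \le (\ell+2)\,\cff(r,N),
$$
where $r = \floor{s/(3\ell)}$ now has order~$t$. Again $\log\cff(r,N) \ge (1-o(1))\log v$, as required. \qedhere
\end{enumerate}
\end{proof}


\section{Open problems}

Apart from the two classical problems about set systems, the following questions remain.

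\begin{enumerate}
\item
How far can the factor $N^2$ in Theorem~\ref{thm:small} be reduced? It cannot be replaced by $N^{1-\eps}$ for all~$t$. Indeed, for $t = \ceil{\log N}+2$ we have $\cak(t-1,N) = \floor{\log N}$, whereas $\log\sun(t,N) = \Omega(N/(\log N)^2)$ by Theorem~\ref{thm:known}~(ii) and Lemma~\ref{random}~(ii). When $t$ is fixed, can it be replaced by a constant?

\item
Does Theorem~\ref{thm:large} hold with $\ell$ replaced by an absolute constant?

\item
Our upper and lower bounds are least well matched when $t=(1+o(1))\log N$, where one construction takes over from the other. Is there a construction in this range that does substantially better than both?
\end{enumerate}


\end{document}
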